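\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\act}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\Var}{{\sf Var}}
\newcommand{\Cov}{{\sf Cov}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\title{Fluctuations of the electric flux through rectifiable curves:\\ necessary and sufficient conditions}
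\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sodin, Wennman and Yakir proved that the electric action of an invariant planar point process along a dilated curve has variance asymptotic to a constant times the signed length. They assumed a moment condition on the two-point function and a weak Ahlfors condition on the curve. We replace these by a Dini condition on the spectral density and a uniform integrability condition on the curve, and we prove that both are necessary. For each process in our class the asymptotics fails on every other curve, and for each other process it fails on some curve in our class.

We also characterize the processes whose number variance is asymptotic to a constant times the perimeter for all bounded sets of finite perimeter. They are those which satisfy a uniform area law. This is strictly weaker than the Dini condition, and it suffices for all weakly Ahlfors regular curves.
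\end{abstract}

\section{Introduction}
\subsection{The electric action and the signed length}
Let $\La$ be a point process in $\C$ with intensity $c_\La>0$ and locally finite second moments, whose law is invariant under all isometries. Write $n_\La$ for its counting measure and $\rho_\La$ for its spectral measure, so that $\Var[n_\La(u)]=\int|\wh u|^2\dd\rho_\La$ for bounded compactly supported $u$. We assume throughout that
\begin{equation}\label{spec}
\int_{|\xi|\le1}|\xi|^{-2}\,\dd\rho_\La(\xi)<\infty;
\end{equation}
in particular, there is no atom at the origin. Sodin, Wennman and Yakir \cite{SWY1} showed that the electric field
\[
V_\La(z)=\lim_{R\to\infty}\sum_{\lambda\in\La,\ |\lambda|<R}\frac1{z-\lambda}-\pi c_\La\bar z
\]
is then stationary. In \cite{SWY2} they studied its \emph{action} $\act_\La(\Gamma)=\int_\Gamma V_\La\,\dd z$ along a rectifiable curve $\Gamma$, which need not be simple or closed. When $\Gamma$ bounds a Jordan domain $G$, the action is $2\pi\ii$ times the centered charge $n_\La(G)-c_\La m(G)$, where $m$ is Lebesgue measure.

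If $\gamma$ parametrizes $\Gamma$ by arc length, put $\tau_\Gamma(x)=\sum_{t\in\gamma^{-1}(x)}\gamma'(t)$. The \emph{signed length} is $\cL(\Gamma_1,\Gamma_2)=\int\tau_{\Gamma_1}\overline{\tau_{\Gamma_2}}\,\dd\cH$. The main theorem of \cite{SWY2} states that
\begin{equation}\label{asymp}
\Cov\big[\act_\La(R\Gamma_1),\act_\La(R\Gamma_2)\big]=R\big(C_\La\cL(\Gamma_1,\Gamma_2)+o(1)\big),\qquad R\to\infty,
\end{equation}
under two hypotheses. The curves are \emph{weakly Ahlfors regular}, that is, $|\int_{\Gamma\cap D}\dd z|\le C|\partial D|$ for all disks $D$. The process has a truncated two-point function $k_\La$ with
\begin{equation}\label{moment}
(1+t^2)k_\La(t)\in L^1(0,\infty),\qquad \int_\C k_\La(|x|)\,\dd m(x)=-c_\La .
\end{equation}
The constant can be written as
\[
C_\La=\frac1\pi\int_\C\frac{\dd\rho_\La(\xi)}{|\xi|^3},
\]
and this defines a number in $(0,\infty]$ for every process. We ask which curves and which processes actually obey \eqref{asymp}.

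\subsection{Main results}
Weak Ahlfors regularity says that the functions
\[
a_\eps(x)=\frac1\eps\Big|\int_{\Gamma\cap\D(x,\eps)}\dd z\Big|
\]
are uniformly bounded. The right condition is uniform integrability of their squares.

\begin{defn}
A rectifiable curve is \emph{mean regular} if
\begin{equation}\label{UI}
\lim_{M\to\infty}\ \limsup_{\eps\to0}\ \frac1\eps\int_{\{a_\eps>M\}}a_\eps^2\,\dd m=0 .
\end{equation}
The process $\La$ satisfies the \emph{Dini condition} if $\rho_\La$ has a density $h_\La(|\xi|)$ and
\begin{equation}\label{dini}
\sum_{j\in\Z}2^{-j}\operatorname*{ess\,sup}_{2^j\le r<2^{j+1}}h_\La(r)<\infty .
\end{equation}
\end{defn}

Condition \eqref{moment} implies \eqref{dini}. Indeed, it gives $h_\La(|\xi|)=\int(\cos2\pi\xi\cdot x-1)k_\La(|x|)\,\dd m(x)$, and $\sum_j2^{-j}\min(1,4^j|x|^2)\lesssim|x|$.

\begin{thm}\label{thm:main}
If $\La$ satisfies the Dini condition and $\Gamma_1,\Gamma_2$ are mean regular, then $C_\La$ and $\cL(\Gamma_1,\Gamma_2)$ are finite and \eqref{asymp} holds.
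\end{thm}

Both hypotheses are necessary.

\begin{thm}\label{thm:converse}
{\rm(a)} For every $\La$ and every rectifiable curve $\Gamma$,
\[
\limsup_{R\to\infty}R^{-1}\Var[\act_\La(R\Gamma)]\ge C_\La\cL(\Gamma,\Gamma),
\]
where $\infty\cdot0=0$. If both factors on the right are finite and equality holds, then $\Gamma$ is mean regular.

{\rm(b)} If $\Var[\act_\La(R\Gamma)]=O(R)$ for every closed mean regular curve $\Gamma$, then $\La$ satisfies the Dini condition.
\end{thm}

Thus the class of good curves is the same for all Dini processes. For example, the spiral $t^{-\alpha}(\log t)^{-\beta}e^{2\pi\ii t}$ with $\alpha>1$ is a rectifiable Jordan arc which is never weakly Ahlfors regular. It is mean regular exactly when $\alpha>2$, or $\alpha=2$ and $\beta>0$ (see \S\ref{s:spiral}). The remaining spirals are counterexamples for every process. Counterexamples were predicted in \cite{SWY2}, and constructed there for the Ginibre ensemble.

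After averaging over $R$, it is enough that the constant $C_\La$ be finite.

\begin{thm}\label{thm:mean}
Assume that $C_\La$ and $\cL(\Gamma,\Gamma)$ are finite, and let $\Delta(R)=R^{-1}\Var[\act_\La(R\Gamma)]-C_\La\cL(\Gamma,\Gamma)$. Then $\int_T^{2T}\Delta(R)\,\dd R/R\to0$ as $T\to\infty$ if and only if $\Gamma$ is mean regular. If in addition $\rho_\La$ is absolutely continuous, one may replace $\Delta$ by $|\Delta|$.
\end{thm}

For charge fluctuations in sets, the exact condition on the process is a different one.

\begin{thm}\label{thm:area}
The following are equivalent, where $G$ ranges over the bounded Borel sets of finite perimeter.
\begin{enumerate}
\item[\rm(i)] For each $G$, $\Var[n_\La(RG)]=O(R)$ as $R\to\infty$.
\item[\rm(ii)] {\rm(Area law)} There is a constant $C$ such that $\Var[n_\La(G)]\le C\Per(G)$ for all $G$.
\item[\rm(iii)] $C_\La<\infty$ and, for each $G$,\footnote{In \cite[Theorem 1.4]{SWY2} the factor is $\frac14$, because the action along $\partial G$ is taken there to be $2\ii$, rather than $2\pi\ii$, times the centered charge.}
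\[
\Var[n_\La(RG)]=R\Big(\frac{C_\La}{4\pi^2}\Per(G)+o(1)\Big).
\]
\end{enumerate}
Under these conditions, \eqref{asymp} holds for all weakly Ahlfors regular rectifiable curves.
\end{thm}

In \S\ref{s:lattice} we show, by examples of point processes, that none of the implications
\begin{equation}\label{chain}
\eqref{moment}\ \Longrightarrow\ \text{Dini condition}\ \Longrightarrow\ \text{area law}\ \Longrightarrow\ C_\La<\infty
\end{equation}
can be reversed. We leave two questions open. We have no explicit description of the area law in terms of $h_\La$, and we do not know whether it is enough to test (i) on Jordan domains.

\subsection{Related work}
Surface-order charge fluctuations go back to Martin and Yalcin \cite{MY}, and the signed length to Buckley and Sodin \cite{BS}. Remark 1.5 of \cite{SWY2} relaxes weak Ahlfors regularity to a maximal function criterion. That criterion is not necessary; see \S\ref{s:spiral}.

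Later work has dealt with sets and bounded test functions, in all dimensions. Lin \cite{Lin} treated sets of finite perimeter for determinantal processes. Under a first moment condition like \eqref{moment}, Krishnapur and Yogeshwaran \cite{KY} treated $C^1$ domains without assuming isotropy, and Jalowy and Stange \cite{JS} treated boxes. The closest result is due to Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO}. They find the surface-order asymptotics for all bounded BV test functions when $h_\La$ is bounded and continuous and $h_\La(r)\sim cr^\alpha$ at the origin, with $\alpha>1$. These assumptions imply \eqref{dini}. In the plane, and for compactly supported test functions, we identify the exact class of processes for which their conclusion holds (Remark~\ref{rem:BV}). All our results are planar and use isotropy.

Asymptotics of Fourier transforms averaged over large balls were obtained by Agmon and H\"ormander \cite{AH} and Strichartz \cite{Str} for surface-carried measures, and by Beretti and Gennaioli \cite{BG} for bounded BV functions. The last of these essentially contains the first assertion of Theorem~\ref{thm:mean} for closed curves with bounded winding number. For related formulas in Besov spaces, see \cite{HP}.

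Since our spectral densities are only measurable, we need averages over individual circles. We use the splitting into normal and tangential directions of Brandolini, Hofmann and Iosevich \cite{BHI}. The natural pointwise bound for these averages is false even for $C^1$ curves, by Iosevich, Merlo and Mourgoglou \cite{IMM}, so we control the tangential part in an integral sense. The counting of intervals on lines in \S\ref{s:wind} is in the spirit of Cheeger, Kleiner and Naor \cite{CKN}, and Lemma~\ref{lem:approx} is a variant of Federer's approximation theorem \cite[4.2.20]{Fed}.

\subsection{Outline of the paper}
In \S\ref{s:prel} we express the variance through circular averages. Section~\ref{s:geom} contains three geometric lemmas. The main one splits the winding number of a weakly Ahlfors regular curve into a bounded function and an $H^{1/2}$ function. In \S\ref{s:cov} we characterize mean regularity on the Fourier side. The theorems are proved in \S\ref{s:proofs}, and the examples are given in \S\ref{s:ex}.

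\section{Preliminaries}\label{s:prel}
\subsection{Notation and conventions}
\begin{itemize}
\item A \emph{measure} $\mu$, without further qualification, is a compactly supported complex measure on $\C$. Its total variation is $\|\mu\|$, and $\wh\mu(\xi)=\int e^{-2\pi\ii x\cdot\xi}\dd\mu(x)$.
\item $\nu_\Gamma=\tau_\Gamma\cH$ is the measure $f\mapsto\int_\Gamma f\,\dd z$.
\item For a real compactly supported $u\in BV$ we put $\nu_u=-2\ii\bar\partial u$, and $\nu_G=\nu_{\one_G}$. Thus $\|\nu_u\|=\|Du\|$ and $\wh\nu_u(\xi)=2\pi\xi\,\wh u(\xi)$. If $\Gamma$ is closed and $u$ is its winding number, then $\nu_\Gamma=\nu_u$, since $u$ is the Cauchy integral of $\nu_\Gamma$.
\item $\phi$ is a smooth, radially decreasing probability density supported in the disk $|x|\le\frac1{10}$, and $\phi_k(x)=4^k\phi(2^kx)$.
\end{itemize}
Our reference for BV functions and rectifiable sets is \cite{AFP}.

\subsection{The covariance structure of the action}
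\begin{lem}
For every measure $\mu$, the integral $X=\int V_\La\,\dd\mu$ exists almost surely, and $\Var[X]=\int|\wh\mu|^2|\xi|^{-2}\dd\rho_\La$. Both sides may be infinite.
\end{lem}
\begin{proof}
The formula holds for Schwartz densities by \cite[Theorem 5.8]{SWY1}. Also $\E|V_\La(0)|<\infty$: the points in the unit disk contribute an integrable term, and the sum over the others converges in $L^2$ by \cite[Lemma 3.3]{SWY1}. By stationarity, the variables $X_y=\int V_\La(z+y)\,\dd\mu(z)$ are integrable and identically distributed, and they depend continuously on $y$ in $L^1$. Let $X^\eps$ be their average against a centered Gaussian of width $\eps$. Minkowski's inequality gives $\Var[X^\eps]\le\Var[X]$, and Fatou's lemma gives $\Var[X]\le\liminf_{\eps\to0}\Var[X^\eps]$. Apply the formula to $X^\eps$ and use monotone convergence.
\end{proof}

Let $\sigma_\La$ be the image of $\dd\rho_\La/(\pi|\xi|^3)$ under $\xi\mapsto|\xi|$. It has total mass $C_\La$. Put
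\[
S_\mu(r)=\frac r2\int_0^{2\pi}|\wh\mu(re^{\ii\theta})|^2\dd\theta,\qquad q_R(\mu)^2=\int_0^\infty S_\mu(Rr)\,\dd\sigma_\La(r).
\]
Since $\rho_\La$ is rotation invariant, for curves $\Gamma$ and bounded $u\in BV$ we have
\begin{equation}\label{var}
\Var[\act_\La(R\Gamma)]=R\,q_R(\nu_\Gamma)^2,\qquad 4\pi^2\Var[n_\La(u(\cdot/R))]=R\,q_R(\nu_u)^2 .
\end{equation}
Covariances are given by the associated Hermitian form.

A \emph{weight} is a measurable function $\omega\ge0$ on $(0,\infty)$. Define
\begin{gather*}
Q_R^\omega(\mu)=\int_0^\infty S_\mu(Rr)\omega(r)\frac{\dd r}r=\frac12\int_\C|\wh\mu(\xi)|^2\omega\Big(\frac{|\xi|}R\Big)\frac{\dd m(\xi)}{|\xi|},\\
[\omega]=\int_0^\infty\omega\,\frac{\dd r}r,\qquad\|\omega\|_D=\sum_{j\in\Z}\operatorname*{ess\,sup}_{[2^j,2^{j+1})}\omega .
\end{gather*}
If $\rho_\La$ has a density, then $q_R^2=Q_R^{\omega_\La}$ with $\omega_\La(r)=2h_\La(r)/r$. In that case $[\omega_\La]=C_\La$, and \eqref{dini} says that $\|\omega_\La\|_D<\infty$.

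We use the seminorms
\[
\|\mu\|_X^2=\sup_{T>0}\int_T^{2T}S_\mu\frac{\dd r}r,\qquad N(\mu)^2=\limsup_{T\to\infty}\int_T^{2T}S_\mu\frac{\dd r}r .
\]
They are finite simultaneously, because $S_\mu(r)\le\pi r\|\mu\|^2$. Splitting into dyadic intervals gives, when $\|\omega\|_D<\infty$,
\begin{equation}\label{upper}
Q_R^\omega(\mu)\le\|\omega\|_D\|\mu\|_X^2,\qquad\limsup_{R\to\infty}Q_R^\omega(\mu)\le\|\omega\|_DN(\mu)^2 .
\end{equation}
If $\omega$ is bounded away from zero on some interval, then finitely many dilates of that interval cover $[1,2]$. Hence, for some $c_\omega>0$,
\begin{equation}\label{lower}
\limsup_{R\to\infty}Q_R^\omega(\mu)\ge c_\omega N(\mu)^2 .
\end{equation}
Finally, for bounded $b\in BV$,
\begin{equation}\label{BV}
\|\nu_b\|_X^2\lesssim\|b\|_\infty\|Db\|,\qquad|\nu_b(\D(x,r))|\le2\pi r\|b\|_\infty .
\end{equation}
The second bound is the divergence theorem. For the first, apply Plancherel's identity to $\|b(\cdot+y)-b\|_2^2\le2|y|\,\|b\|_\infty\|Db\|$ with $y=1/(4T)$ and $y=\ii/(4T)$. This gives $T\int_{T\le|\xi|\le2T}|\wh b|^2\dd m\lesssim\|b\|_\infty\|Db\|$.

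\subsection{Rectifiable measures}
A \emph{flat graph} is a rotated graph of a $\frac14$-Lipschitz function $f:\R\to\R$. A measure $\mu=\tau\cH$ is \emph{rectifiable} if $\tau$ vanishes outside countably many flat graphs. We then put $\cL(\mu)=\int|\tau|^2\dd\cH$. Examples are $\nu_\Gamma$, and $\nu_G$ for $G$ of finite perimeter; by De Giorgi's theorem, $\cL(\nu_G)=\Per(G)$.

We call $\mu$ \emph{elementary} if finitely many graphs suffice and $\tau$ is bounded. Every rectifiable $\mu$ has an \emph{exhaustion}: a sequence of elementary restrictions $\mu_n=\one_{F_n}\mu$ to increasing sets, with $\|\mu-\mu_n\|\to0$ and $\cL(\mu_n)\uparrow\cL(\mu)$. We define mean regularity of a rectifiable measure by \eqref{UI}, with $a_\eps(x)=|\mu(\D(x,\eps))|/\eps$.

The weight $\omega_0(r)=2J_1(2\pi r)^2/r$ has $\|\omega_0\|_D<\infty$. Since $\wh\one_\D(\xi)=J_1(2\pi|\xi|)/|\xi|$, Plancherel's identity gives
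\begin{equation}\label{disk}
\eps^{-1}\int a_\eps^2\,\dd m=Q_{1/\eps}^{\omega_0}(\mu).
\end{equation}

\begin{lem}\label{lem:kernel}
Let $\omega=\omega_0$ or $\omega\in C_c^\infty(0,\infty)$. If $\mu=\tau\cH$ is elementary and $\mu'=\tau'\cH$ is rectifiable, then the Hermitian form $Q_R^\omega(\mu,\mu')$ tends to $[\omega]\int\tau\overline{\tau'}\,\dd\cH$ as $R\to\infty$.
\end{lem}
\begin{proof}
We have $Q_R^\omega(\mu,\mu')=\iint RK(R(x-y))\,\dd\mu(x)\,\dd\overline{\mu'}(y)$, where $\wh K(\xi)=\omega(|\xi|)/(2|\xi|)$. The kernel $K$ is radial, continuous and rapidly decreasing, and $\int_\R K=[\omega]$ by Fourier inversion. We may assume that $\mu$ lives on a single graph, say that of $f$. The integral in $x$ is bounded uniformly in $y$ and $R$. It tends to $0$ if $y$ is off the graph. It tends to $[\omega]\tau(y)$ at each point of the graph where $f$ is differentiable and which is a Lebesgue point of $\tau\sqrt{1+f'^2}$. Dominated convergence completes the proof.
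\end{proof}

\section{Geometric lemmas}\label{s:geom}
\subsection{Circular averages for flat graphs}
\begin{lem}\label{lem:graph}
If $\mu$ is elementary, then $S_\mu\le C+F$ for some constant $C$ and some nonnegative $F\in L^1(\dd r/r)$.
\end{lem}
\begin{proof}
We may assume that $\wh\mu(\xi)=\int e^{-2\pi\ii(\xi_1s+\xi_2f(s))}g(s)\,\dd s$, with $|f'|\le\frac14$ and $g\in L^2(\R)$. Take a smooth function $0\le\chi\le1$ on the circle, equal to $1$ where $|\sin\theta|\ge2|\cos\theta|$ and to $0$ where $|\sin\theta|\le|\cos\theta|$.

On the support of $\chi$, the function $\psi(\theta)=(s-s')\cos\theta+(f(s)-f(s'))\sin\theta$ satisfies $|\psi'|\ge|s-s'|/2$, and all its derivatives are $O(|s-s'|)$. Two integrations by parts give $|\int\chi e^{-2\pi\ii r\psi}\dd\theta|\lesssim(1+r|s-s'|)^{-2}$. By Schur's test, the part of $S_\mu(r)$ carrying the factor $\chi$ is $O(\|g\|_2^2)$.

Let $F$ be the remaining part. Then
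\[
\int_0^\infty F\frac{\dd r}r\le\frac12\int_{|\xi_2|\le2|\xi_1|}\frac{|\wh\mu|^2}{|\xi|}\dd m\le\frac12\int_{-2}^2\int_\R|\wh\mu(t,at)|^2\dd t\,\dd a .
\]
For $|a|\le2$ the map $s\mapsto s+af(s)$ has derivative at least $\frac12$. By Plancherel's identity the inner integral is at most $2\|g\|_2^2$.
\end{proof}

\subsection{Winding numbers of weakly Ahlfors regular curves}\label{s:wind}
\begin{lem}\label{lem:split}
Let $u\in BV$ be integer valued and compactly supported, and assume that $|\nu_u(\D(x,r))|\le Ar$ for all $x$ and $r$. Then $u=b+w$, where $b$ and $w$ have compact support, $b\in BV\cap L^\infty$, $w\in W^{1,1}$, and $\int|\xi|\,|\wh w|^2\dd m<\infty$.
\end{lem}
\begin{proof}
Below, $C$ depends only on $A$ and $\phi$. Put $v_k=u*\phi_k$. Writing $\phi_k$ as a superposition of indicators of disks, we get the first of the bounds
\begin{equation}\label{bloch}
|\nabla v_k|\le C2^k,\qquad|v_k-v_{k+1}|\le C .
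\end{equation}
The second follows from it, since $v_k-v_{k+1}=(v_k-v_k*\phi_{k+1})-(v_{k+1}-v_{k+1}*\phi_k)$.

\emph{Step 1: short intervals.} On almost every horizontal or vertical line, $u$ agrees a.e.\ with a step function, whose variation is integrable over the lines \cite[\S3.11]{AFP}. We discard the null set of points at which one of the two step functions jumps or differs from $u$. We also discard the lines that meet this set in positive length.

On each line, list the bounded maximal intervals on which the step function is constant. For every $a\in\Z+\frac12$, add to the list the bounded maximal intervals on which $u-a$ has constant sign. The number of entries, counted with repetition, is at most twice the variation on the line. Let $e_k(z)$ be the number of entries of length at most $2^{-k}$ which contain $z$, on the two lines through $z$. An interval $J$ satisfies $\sum_{k:\,2^{-k}\ge|J|}2^k|J|\le2$. Hence
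\begin{equation}\label{packing}
\sum_k2^k\int e_k\,\dd m<\infty .
\end{equation}

\emph{Step 2: there is no drift along good scales.} Fix $x$, and let $P_k$ be the axis-parallel square with center $x$ and side $8\cdot2^{-k}$. Put $\delta=10^{-4}$. Call $k$ \emph{good} at $x$ if $\int_{P_k}e_k\,\dd m\le\delta4^{-k}$. We claim that
\begin{equation}\label{drift}
|v_k(x)-v_l(x)|\le C\quad\text{if }k,k+1,\dots,l\text{ are all good at }x .
\end{equation}

Let $k$ be good, $t=2^{-k}$, and $Z=\{e_k\ge1\}\cap P_k$. Remove from $P_{k+1}$ the set $Z$ and all horizontal lines that meet $Z$ in length at least $t/5$. The removed area is at most $21\delta t^2$. Let $z$ be a remaining point.

Since $e_k(z)=0$, the function $u$ equals $u(z)$ on a horizontal segment of length $t$ containing $z$. Choose a point outside $Z$ in each of the first, third and last fifths of this segment. From each of these points, $u$ equals $u(z)$ along a vertical segment of length $t/2$, going either up or down. Two of the three go the same way. They are the vertical sides of a rectangle $\Pi\subset P_k$ of width between $t/5$ and $t$.

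For a.e.\ $p\in\Pi$, each $a\in\Z+\frac12$ between $u(p)$ and $u(z)$ gives a listed horizontal interval which contains $p$ and lies inside $\Pi$. Thus $|u(p)-u(z)|\le e_k(p)$, and
\begin{equation}\label{rect}
\int_\Pi|u-u(z)|\,\dd m\le\delta t^2 .
\end{equation}
Call an integer $n$ \emph{frequent} in $P_k$ if $m(\{u=n\}\cap P_k)\ge4^{-k}/50$. By \eqref{rect}, the value $u(z)$ is frequent in $P_k$. Moreover, $\Pi$ contains a disk of radius $t/10$, at whose center $|v_k-u(z)|\le C$. By \eqref{bloch}, $|v_k(x)-u(z)|\le C$.

In particular, some integer is frequent in $P_k$ whenever $k$ is good. Also, an integer $n$ which is frequent in $P_{k+1}$ is attained at a remaining point, because $1/200>21\delta$. So $n$ is frequent in $P_k$ as well, and $|v_k(x)-n|\le C$.

Now take $n$ frequent in $P_l$ and descend from $l$ to $k$. We obtain $|v_j(x)-n|\le C$ for all $k\le j<l$, with the same $n$ and $C$. Together with \eqref{bloch}, this proves \eqref{drift}.

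\emph{Step 3: construction of $w$.} Let $B_k$ be the set of points at which $k$ is not good. Put $\chi_k=(1-2^k\operatorname{dist}(\cdot,B_k))_+$ and $U_k=\{\chi_k>0\}$. For $x\in U_k$, the integral of $e_k$ over the square with center $x$ and side $10\cdot2^{-k}$ exceeds $\delta4^{-k}$. Thus the sets $U_k$, $k\ge1$, lie in a fixed bounded set, and by Chebyshev's inequality and \eqref{packing},
\[
\sum_{k\ge1}2^km(U_k)<\infty .
\]
Define $w_0=v_0$ and $w_k=(1-\chi_k)w_{k-1}+\chi_kv_k$.

Given $x$ and $k$, let $j$ be the largest index in $[1,k]$ with $x\in B_j$, or $j=0$ if there is none. Then $w_j(x)=v_j(x)$, so $w_k(x)$ is a convex combination of $v_j(x),\dots,v_k(x)$. By \eqref{drift} and \eqref{bloch}, $|w_k-v_k|\le C$. Differentiating the recursion, we get $\|\nabla w_k\|_\infty\le\|\nabla w_{k-1}\|_\infty+C2^k$, and so $\|\nabla w_k\|_\infty\le C2^k$. Hence $d_k=w_k-w_{k-1}$ satisfies
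\[
|d_k|+2^{-k}|\nabla d_k|\le C\one_{U_k}\quad\text{a.e.}
\]
It follows that $w_k$ converges in $W^{1,1}$ to some $w$. Since $v_k\to u$ in $L^1$, we have $|u-w|\le C$. Finally, $\sum_k|\xi|/(2^k+2^{-k}|\xi|^2)$ is bounded, so the Cauchy--Schwarz inequality gives
\[
\int|\xi|\Big|\sum_k\wh d_k\Big|^2\dd m\lesssim\sum_k\int\big(2^k+2^{-k}|\xi|^2\big)|\wh d_k|^2\dd m\lesssim\sum_k2^km(U_k)<\infty .\qedhere
\]
\end{proof}

\subsection{Approximation of sets of finite perimeter}
\begin{lem}\label{lem:approx}
Let $G$ be a bounded set of finite perimeter. There are compactly supported functions $g\in BV$ with $|\one_G-g|\le1$ and $\|D(\one_G-g)\|$ arbitrarily small, such that $\nu_g$ is the sum of an elementary measure and a measure with bounded density.
\end{lem}
\begin{proof}
By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the measure $P=|D\one_G|$ is $\cH$ restricted to the reduced boundary, which is covered up to a null set by countably many $C^1$ flat graphs. For $P$-a.e.\ $x$, one of these graphs passes through $x$ and has a side $H$ whose normal at $x$ is that of $G$. For a fixed $H$, the measure $|D(\one_G-\one_H)|$ gives no mass to the set of such points. So it has zero one-dimensional density at $\cH$-almost all of them \cite[(2.41)]{AFP}. Also, $G$ and $H$ blow up to the same half-plane at $x$, and $P(\D(x,r))\sim2r$.

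Fix $0<\eta<1$. By the Vitali--Besicovitch theorem, there are finitely many disjoint closed disks $D_i$, with radii $r_i$ and associated sides $H_i$, which cover all but $\eta$ of the mass of $P$ and satisfy
\begin{gather*}
|D(\one_G-\one_{H_i})|(D_i)\le\eta r_i,\qquad m((G\triangle H_i)\cap D_i)\le\eta^2r_i^2,\\
P(D_i)\ge r_i,\qquad P(D_i\setminus D_i')\le3\eta r_i .
\end{gather*}
Here $D_i'$ is the concentric disk of radius $(1-\eta)r_i$. Take smooth functions $0\le\chi_i\le1$, supported in $D_i$ and equal to $1$ on $D_i'$, with $|\nabla\chi_i|\le2/(\eta r_i)$. Put $\chi_0=1-\sum_i\chi_i$ and
\[
g=\sum_i\chi_i\one_{H_i}+\chi_0\,(\one_G*\phi_k).
\]
Then $\nu_g$ has the required form, and $|\one_G-g|\le1$. The variation of $\sum_i\chi_i(\one_G-\one_{H_i})$ is at most $3\eta\sum_ir_i\le3\eta\Per(G)$. As $k\to\infty$, the variation of $\chi_0(\one_G-\one_G*\phi_k)$ has upper limit at most $2\int\chi_0\,\dd P\le2\eta+6\eta\Per(G)$.
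\end{proof}

\section{The covariance structure of rectifiable measures}\label{s:cov}
\begin{lem}\label{lem:rough}
Let $\omega$ be a bounded weight with $[\omega]<\infty$, and let $R\to\infty$. If $\int|\wh\mu|^2|\xi|^{-1}\dd m<\infty$, then $Q_R^\omega(\mu)\to0$. If $\mu$ is elementary, then $Q_R^\omega(\mu)\to[\omega]\cL(\mu)$.
\end{lem}
\begin{proof}
We have $\int F(Rr)\omega(r)\,\dd r/r\to0$ for every $F\in L^1(\dd r/r)$. This is clear if $F$ is bounded and compactly supported, and it follows in general by density, since $\omega$ is bounded. Taking $F=S_\mu$ gives the first claim.

If $\mu$ is elementary, Lemma~\ref{lem:graph} now allows us to replace $S_\mu$ by the bounded function $\min(S_\mu,C)$. The second claim holds for $\omega\in C_c^\infty(0,\infty)$ by Lemma~\ref{lem:kernel}. It extends to all $\omega$ by density in $L^1(\dd r/r)$.
\end{proof}

\begin{prop}\label{prop:char}
For a rectifiable measure $\mu$ with an exhaustion $(\mu_n)$, the following are equivalent:
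\begin{enumerate}
\item[\rm(a)] $\mu$ is mean regular;
\item[\rm(b)] $N(\mu-\mu_n)\to0$;
\item[\rm(c)] $\mu$ is a limit of elementary measures in the seminorm $N$.
\end{enumerate}
In this case $\cL(\mu)<\infty$, and $Q_R^\omega(\mu)\to[\omega]\cL(\mu)$ for every weight with $\|\omega\|_D<\infty$.
\end{prop}
\begin{proof}
Assume (a). Put $A(x)=\mu(\D(x,\eps))/\eps$, and define $B$ in the same way from $\mu-\mu_n$. The densities of $\mu_n$ and $\mu-\mu_n$ have zero product, so Lemma~\ref{lem:kernel} and \eqref{disk} give $\eps^{-1}\int(A-B)\bar B\,\dd m\to0$. Also $\eps^{-1}\int|B|\,\dd m\le\pi\|\mu-\mu_n\|$. Hence the finite quantity $I_\eps=\eps^{-1}\int|B|^2\dd m$ satisfies
\[
I_\eps\le\frac1\eps\int|A||B|\,\dd m+o(1)\le\pi M\|\mu-\mu_n\|+\frac{I_\eps}2+\frac1{2\eps}\int_{\{|A|>M\}}|A|^2\dd m+o(1).
\]
Absorb $I_\eps/2$, and let $\eps\to0$, then $n\to\infty$, then $M\to\infty$. By \eqref{disk} and \eqref{lower}, we obtain (b).

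Clearly (b) implies (c). Assume (c), and let $\mu'$ be elementary. Then $|\mu'(\D(x,\eps))|\le M'\eps$ for some $M'$. If $M\ge2M'$, then $a_\eps(x)\le2|(\mu-\mu')(\D(x,\eps))|/\eps$ wherever $a_\eps(x)>M$. By \eqref{disk} and \eqref{upper}, the left-hand side of \eqref{UI} is at most $4\|\omega_0\|_DN(\mu-\mu')^2$. This gives (a).

Finally, the triangle inequality, Lemma~\ref{lem:rough} and \eqref{upper} give
\[
\limsup_{R\to\infty}\Big|Q_R^\omega(\mu)^{1/2}-\big([\omega]\cL(\mu_n)\big)^{1/2}\Big|\le\|\omega\|_D^{1/2}N(\mu-\mu_n).
\]
Since $\cL(\mu_n)\uparrow\cL(\mu)$, the last assertions follow from (b).
\end{proof}

By (c), the mean regular measures form a linear space, which is $N$-closed among the rectifiable measures.

\begin{prop}\label{prop:lower}
Let $\sigma\ne0$ be a positive locally finite measure on $(0,\infty)$, and let $\mu$ be rectifiable. Then
\[
\bar q:=\limsup_{R\to\infty}\int S_\mu(Rr)\,\dd\sigma(r)\ge\sigma((0,\infty))\,\cL(\mu).
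\]
If both factors are finite and equality holds, then $\mu$ is mean regular.
\end{prop}
\begin{proof}
Take a weight $\psi\in C_c^\infty(0,\infty)$ with $[\psi]=1$, and put $\psi_k(r)=\int_{[1/k,k]}\psi(r/s)\,\dd\sigma(s)$. These smooth weights increase with $k$, and $[\psi_k]=\sigma([1/k,k])$. Averaging over dilations against $\psi$ shows that $\limsup_RQ_R^{\psi_k}(\mu)\le\bar q$. By Lemma~\ref{lem:kernel},
\[
Q_R^{\psi_k}(\mu)=[\psi_k]\cL(\mu_n)+Q_R^{\psi_k}(\mu-\mu_n)+o(1).
\]
Apply \eqref{lower} to the first nonzero $\psi_k$, and let $k\to\infty$. We get
\[
\bar q\ge\sigma((0,\infty))\cL(\mu_n)+cN(\mu-\mu_n)^2,
\]
with $c>0$ independent of $n$. Let $n\to\infty$ and use Proposition~\ref{prop:char}.
\end{proof}

The next lemma takes the place of the uniform boundedness principle.

\begin{lem}\label{lem:hump}
Let $\lambda_k$ be measures supported in a fixed bounded set, with $\sum_k\|\lambda_k\|<\infty$. Suppose that $R_k\to\infty$ and $q_{R_k}(\lambda_k)\to\infty$. Then there is $J\subset\mathbb N$ such that $\lambda_J=\sum_{k\in J}\lambda_k$ satisfies $\limsup_{R\to\infty}q_R(\lambda_J)=\infty$.
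\end{lem}
\begin{proof}
Choose $J$ by fair coin tosses. Since $\lambda_k=\lambda_{J\cup\{k\}}-\lambda_{J\setminus\{k\}}$, the event $q_{R_k}(\lambda_J)\ge\frac12q_{R_k}(\lambda_k)$ has probability at least $\frac12$. By Fatou's lemma, infinitely many of these events occur with probability at least $\frac12$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}
\subsection{Mean regular curves}
\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:converse}{\rm(a)}]
For Theorem~\ref{thm:main}, apply Proposition~\ref{prop:char} with $\omega=\omega_\La$ to linear combinations of $\nu_{\Gamma_1}$ and $\nu_{\Gamma_2}$. Then polarize and use \eqref{var}. Theorem~\ref{thm:converse}(a) is Proposition~\ref{prop:lower} with $\sigma=\sigma_\La$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The weight $\omega(r)=\sigma_\La([r/2,r])/\log2$ has $[\omega]=C_\La$ and $\|\omega\|_D\lesssim C_\La$. By Fubini's theorem,
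\[
\frac1{\log2}\int_T^{2T}q_R(\nu_\Gamma)^2\frac{\dd R}R=Q_T^\omega(\nu_\Gamma).
\]
The equivalence follows from Propositions~\ref{prop:char} and \ref{prop:lower}. Suppose now that $\rho_\La$ has a density and that $\Gamma$ is mean regular. Proposition~\ref{prop:char}, applied to the minorants $\min(\omega_\La,k)\one_{[1/k,k]}$ of $\omega_\La$, gives $\liminf\Delta\ge0$. Hence $|\Delta|=\Delta+o(1)$.
\end{proof}

\subsection{Necessity of the Dini condition}
\begin{proof}[Proof of Theorem~\ref{thm:converse}{\rm(b)}]
We first show that there is a constant $C$ such that
\begin{equation}\label{poly}
q_1(\nu_\Gamma)\le C\|\nu_\Gamma\|_X\quad\text{for all closed polygonal curves }\Gamma .
\end{equation}
The right-hand side is finite by Lemma~\ref{lem:graph}. If \eqref{poly} fails, take $\Gamma_k$ starting at the origin with $q_1(\nu_{\Gamma_k})>4^k\|\nu_{\Gamma_k}\|_X>0$. For an integer $n_k$, put $R_k=4^kn_k^2\|\nu_{\Gamma_k}\|_X^2$. Let $\Gamma_k'$ be the curve $R_k^{-1}\Gamma_k$ traversed $n_k$ times, and let $\lambda_k=\nu_{\Gamma_k'}$. Then $S_{\lambda_k}(r)=n_k^2R_k^{-1}S_{\nu_{\Gamma_k}}(r/R_k)$, so
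\[
\|\lambda_k\|_X=2^{-k},\qquad q_{R_k}(\lambda_k)>2^k .
\]
Choose $n_k$ so large that $R_k\ge k$ and the length $n_k|\Gamma_k|/R_k$ of $\Gamma_k'$ is at most $2^{-k}$. For any $J$, the concatenation of the $\Gamma_k'$ with $k\in J$ is a closed rectifiable curve with measure $\lambda_J$. It is mean regular by Proposition~\ref{prop:char}(c). Lemma~\ref{lem:hump} now contradicts the hypothesis.

Let $g$ be a compactly supported function which takes constant integer values on the squares of a grid. Then $\nu_g=\nu_\Gamma$ for a closed polygonal curve: go from the origin to each square, wind around it as required, and return the same way. So \eqref{poly} holds for $\nu_g$, and by homogeneity it also holds when $g$ has rational values.

A real $f\in C_c^\infty$ is approximated by such functions $g_n$, with mesh $1/n$, uniformly bounded supports and $\|f-g_n\|_\infty=O(1/n)$. Then $\|Dg_n\|=O(1)$, so $\|\nu_f-\nu_{g_n}\|_X\to0$ by \eqref{BV}. Writing $A_j=\{2^j\le|\xi|<2^{j+1}\}$ and using Fatou's lemma, we obtain
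\[
\int|\wh f|^2\dd\rho_\La\le C\sup_j2^j\int_{A_j}|\wh f|^2\dd m .
\]
This extends to complex $f$, with a larger $C$. As $\rho_\La$ is tempered, it extends to all Schwartz functions.

Take finitely many compact sets $K_j\subset A_j$ and numbers $c_j>0$. Letting $|\wh f|^2$ converge boundedly to $\sum_jc_j\one_{K_j}$, with supports in a fixed compact set, we get
\[
\sum_jc_j\rho_\La(K_j)\le C\max_j2^jc_jm(K_j).
\]
With a single null set $K_j$, this shows that $\rho_\La$ is absolutely continuous. With $c_j=2^{-j}/m(K_j)$, it gives $\sum_j2^{-j}\rho_\La(K_j)/m(K_j)\le C$. The supremum over the sets $K_j$ is the sum in \eqref{dini}.
\end{proof}

\subsection{The area law}
\begin{proof}[Proof of Theorem~\ref{thm:area}]
It is clear that (iii) implies (i).

\emph{Step 1: {\rm(i)} implies {\rm(ii)}.} Suppose that (ii) fails. For each $k$, take $G$ with $q_1(\nu_G)^2>4^{k+1}\Per(G)>0$. Place $n^2$ disjoint translates of $G$ on a square grid, and keep each independently with probability $\frac12$. For the resulting union, the mean of $q_1^2$ is at least $\frac14n^2q_1(\nu_G)^2$. So there is a set $G'$ of diameter $O_G(n)$ with
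\[
\Per(G')\le n^2\Per(G),\qquad q_1(\nu_{G'})^2\ge4^kn^2\Per(G).
\]
Put $R_k=2^kn^2\Per(G)$ and $G_k=R_k^{-1}G'$. Then $\Per(G_k)\le2^{-k}$ and $q_{R_k}(\nu_{G_k})^2\ge2^k$. For large $n$ we also have $R_k\ge k$ and $\operatorname{diam}G_k\le2^{-k}$. Translate the $G_k$ so that they are disjoint and lie in a bounded set. By Lemma~\ref{lem:hump}, the union of some of them violates (i).

From now on we assume (ii).

\emph{Step 2: the spectral measure.} Write a real, bounded, compactly supported $b\in BV$ as $\int_0^{\|b\|_\infty}(\one_{\{b>s\}}-\one_{\{b<-s\}})\,\dd s$. The Minkowski and Cauchy--Schwarz inequalities and the coarea formula give
\begin{equation}\label{areaBV}
\Var[n_\La(b)]\lesssim\|b\|_\infty\|Db\| .
\end{equation}
Apply this to the real and imaginary parts of $\phi(\delta x)e^{2\pi\ii\xi_0\cdot x}$. Since $\wh\phi\ge\frac12$ on $\D$, we get $\rho_\La(\D(\xi_0,\delta))\lesssim\delta^2(|\xi_0|+\delta)$ for all $\xi_0$ and $\delta$. Thus $\rho_\La$ has a density, and $\omega_\La$ is bounded. Theorem~\ref{thm:converse}(a), applied to a circle, gives $[\omega_\La]=C_\La<\infty$.

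\emph{Step 3: comparison with a Dini weight.} Let $\omega_1(r)=C_\La r\one_{(0,1)}(r)$. Then $[\omega_1]=C_\La$ and $\|\omega_1\|_D<\infty$. Define the seminorm
\[
p(\mu)=\limsup_{R\to\infty}Q_R^{\omega_\La+\omega_1}(\mu)^{1/2},
\]
and let $\mathcal A$ be the linear space of measures which are $p$-limits of elementary measures. By Lemma~\ref{lem:rough}, $\mathcal A$ contains every $\mu$ with $\int|\wh\mu|^2|\xi|^{-1}\dd m<\infty$, and in particular every measure with bounded density. By the same lemma, $Q_R^{\omega_\La}$ and $Q_R^{\omega_1}$ have the same limit on each elementary measure. The triangle inequality then gives
\begin{equation}\label{compare}
Q_R^{\omega_\La}(\mu)^{1/2}-Q_R^{\omega_1}(\mu)^{1/2}\to0\qquad\text{for all }\mu\in\mathcal A .
\end{equation}
So, by Proposition~\ref{prop:char}, $q_R(\mu)^2\to C_\La\cL(\mu)$ for every mean regular $\mu\in\mathcal A$.

By \eqref{areaBV} applied to dilates of $b$, together with \eqref{upper} and \eqref{BV},
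\begin{equation}\label{pBV}
p(\nu_b)^2\lesssim\|b\|_\infty\|Db\| .
\end{equation}
Lemma~\ref{lem:approx} therefore shows that $\nu_G\in\mathcal A$. As $\nu_G$ is mean regular by \eqref{BV}, this proves (iii).

\emph{Step 4: weakly Ahlfors regular curves.} Let $b\in BV$ be real, bounded and compactly supported. By the coarea formula, there is $\theta_n\in(0,1)$ such that $b_n=\lfloor nb+\theta_n\rfloor/n$ satisfies $\|Db_n\|\le\|Db\|$. Each $b_n$ is a finite linear combination of indicators of bounded sets of finite perimeter, and $|b-b_n|\le1/n$. By \eqref{pBV}, $\nu_b\in\mathcal A$.

Let $\Gamma$ be weakly Ahlfors regular, and close it by a segment $I$. The winding number of the closed curve satisfies the hypotheses of Lemma~\ref{lem:split}. Hence $\nu_\Gamma=\nu_b+\nu_w-\nu_I$, and all three terms belong to $\mathcal A$. Since $\nu_\Gamma$ is also mean regular, \eqref{asymp} follows from Step 3 by polarization.
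\end{proof}

\begin{rem}\label{rem:BV}
For bounded $b\in BV$, Beretti and Gennaioli \cite[Theorem 1.2]{BG} proved that $2\pi^2R^{-1}\int_{|\xi|<R}|\xi|^2|\wh b|^2\dd m$ tends to $\mathcal J(b)$, the integral of the squared jump of $b$ over its jump set. This says that $Q_R^{\omega_1}(\nu_b)\to C_\La\mathcal J(b)$. By \eqref{compare} and Step 4, the area law is therefore also equivalent to the following statement: $C_\La<\infty$, and $R^{-1}\Var[n_\La(b(\cdot/R))]\to C_\La\mathcal J(b)/(4\pi^2)$ for all compactly supported $b\in BV\cap L^\infty$.
\end{rem}

\section{Spirals and random lattices}\label{s:ex}
\subsection{The critical rate of spiralling}\label{s:spiral}
Let $\ell(t)=t^{-\alpha}(\log t)^{-\beta}$ with $\alpha>1$ and $\beta\in\R$. Let $\Gamma(t)=\ell(t)e^{2\pi\ii t}$ for $t_0\le t\le\infty$, where $t_0$ is a large integer. The inverse function $\vartheta$ of $\ell$ varies regularly at $0$ with index $-1/\alpha$, and $-r\vartheta'(r)\asymp\vartheta(r)$. Put $f(x)=\vartheta(|x|)-t_0$ for $|x|\le\ell(t_0)$, and $f=0$ elsewhere. Then $f\in W^{1,1}$.

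If we close $\Gamma$ by a segment, its winding number differs from $f$ by a bounded function. By \eqref{BV},
\[
a_\eps=a_\eps'+O(1),\qquad\text{where }a_\eps'(x)=\frac1\eps\Big|\int_{\D(x,\eps)}\nabla f\,\dd m\Big| .
\]
For $|x|\le2\eps$ we have $a_\eps'\lesssim\vartheta(\eps)$. For $2\eps\le|x|\le\ell(t_0)/2$ we have $a_\eps'\asymp\eps\vartheta(|x|)/|x|$, because on $\D(x,\eps)$ the gradient makes an angle at most $\pi/6$ with $-x$. Elsewhere $a'_\eps=O(\eps)$, on a bounded set.

It follows that $\eps^{-1}\int(a_\eps')^2\dd m\asymp\eps\vartheta(\eps)^2$. A fixed proportion of this comes from the annulus $2\eps\le|x|\le3\eps$, on which $a_\eps\gtrsim\vartheta(\eps)\to\infty$. Hence $\Gamma$ is never weakly Ahlfors regular. It is mean regular if and only if $\eps\vartheta(\eps)^2\to0$, that is, $t^2\ell(t)\to0$.

The criterion of \cite[Remark 1.5]{SWY2} asks that $\sup_{\eps\le1}\eps^{-1}\int_0^\eps a_s(z)\,\dd s$ be integrable along $\Gamma$. At $z=\Gamma(t)$, the choice $\eps=|z|/2$ shows that this function is at least $ct-C$. The criterion thus requires $\int^\infty t\ell(t)\,\dd t<\infty$. It fails for the mean regular spirals with $\alpha=2$ and $0<\beta\le1$.

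\subsection{The classes of processes are distinct}\label{s:lattice}
For a difference $\omega$ of weights, put $\|\omega\|_*=\sup_G|Q_1^\omega(\nu_G)|/\Per(G)$. This seminorm is invariant under dilations, and the area law says that $\|\omega_\La\|_*<\infty$. For weights, $\|\omega\|_*\lesssim\|\omega\|_D$ by \eqref{upper} and \eqref{BV}. In particular, the Dini condition implies the area law.

\begin{lem}\label{lem:weight}
There is a bounded weight $g$, vanishing outside $(0,1)$, such that $[g]<\infty$, $\|g\|_*<\infty$ and $\|g\|_D=\infty$.
\end{lem}
\begin{proof}
Given $\eps>0$, take a smooth weight $\omega$ supported in $(1,2)$ with $\max\omega=1$ and $[\omega]\le\eps$. Let $W=\frac1n\sum_{k=1}^n\omega(2^k\cdot)$. Then $\|W\|_D=1$ and $[W]\le\eps$. We show that $\|W\|_*\lesssim\eps$ for large $n$.

Fix $G$, and let $\gamma(t)$ be the mean of $\|\one_G(\cdot+y)-\one_G\|_1/t$ over $|y|=t$. By the triangle inequality, $0\le\gamma(3t)\le\gamma(t)\le\Per(G)$. Hence $\int(\gamma(t)-\gamma(3t))\,\dd t/t\le\Per(G)\log3$. Let $K$ be the radial Schwartz function with $\wh K(\xi)=2\pi^2|\xi|\omega(|\xi|)$. Since $\int K\,\dd m=0$, Plancherel's identity gives
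\[
Q_1^{\omega(s\,\cdot)}(\nu_G)=-\pi\int_0^\infty\gamma(st)\,t^3K(t)\frac{\dd t}t .
\]
The sum $\sum_{k\in\Z}(2^kt)^3|K(2^kt)|$ is bounded in $t$. Therefore $\|W-W(3\,\cdot)\|_*\le C_\omega/n$, and the average $\overline W=\frac1J\sum_{j=0}^{J-1}W(3^j\cdot)$ satisfies $\|W-\overline W\|_*\le C_\omega J/n$.

The continuous function $\sum_{k\in\Z}\omega(2^kr)$ is $1$-periodic in $\log_2r$, with mean $[\omega]/\log2$. As $\log_23$ is irrational, Weyl's theorem gives $J$, independent of $n$, such that $\overline W\le2\eps/n$. The support of $\overline W$ meets at most $n+2J$ dyadic intervals. So for large $n$ we have $\|\overline W\|_D\le3\eps$ and $\|W\|_*\lesssim\eps$.

Do this for $\eps=2^{-i}$, $i\ge1$. Dilate the resulting weights by powers of two so that they occupy disjoint families of dyadic intervals in $(0,1)$, and add them.
\end{proof}

We now realize weights by point processes. Let $g$ be a nonzero weight vanishing outside $(0,1)$, with $[g]<\infty$ and $t^2g(t)$ bounded. Normalize it so that $p(t)=t^2g(t)$ is a probability density. Choose $t$ with density $p$, and independently choose $s$ uniformly in $[0,1]$. Let $\La$ be the dual of the unimodular lattice $t\Z+(st+\ii/t)\Z$, moved by a uniformly random orthogonal map and then by a uniformly random shift.

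This process is invariant. It has finite second moments, since $n_\La(\D)\lesssim1/t$ and $\E[t^{-2}]<\infty$. By Poisson summation, $\rho_\La$ is the rotational average of the mean counting measure of the nonzero points of $t\Z+(st+\ii/t)\Z$. The points off the real axis have mean density $|y|^{-1}\sum_{1\le l<|y|}p(l/|y|)$ at height $y$. This is bounded, and it vanishes for $|y|\le1$. Adding the contribution of the points $\pm nt$, we find
\[
\omega_\La(r)=\frac2\pi\sum_{n\ge1}n^{-3}g(r/n)+\omega'(r),
\]
where $\omega'\ge0$ vanishes on $(0,1)$ and $\|\omega'\|_D<\infty$. Thus $C_\La<\infty$, and \eqref{spec} holds. A dilation changes $\|\cdot\|_D$ by at most a factor of two. So $\La$ satisfies the Dini condition if and only if $\|g\|_D<\infty$, and it satisfies the area law if and only if $\|g\|_*<\infty$.

Three choices of $g$, each up to normalization, show that the implications in \eqref{chain} are strict.
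\begin{itemize}
\item For $g=\one_{(1/2,1)}$ the Dini condition holds, but $h_\La$ jumps at $\frac12$. So \eqref{moment} fails, as does the continuity assumption of \cite{ALMO}.
\item For the weight of Lemma~\ref{lem:weight}, the area law holds and the Dini condition fails.
\item For $g=\sum_{k\ge1}k\one_{(2^{-k},\,2^{-k}(1+k^{-3}))}$ we have $C_\La<\infty$, but $\omega_\La$ is unbounded. By Step 2 in the proof of Theorem~\ref{thm:area}, the area law fails.
\end{itemize}

\end{document}
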